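\documentclass[reqno]{amsproc}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathscr G}
\newcommand{\T}{\mathscr T}
\newcommand{\MM}{\mathscr M}
\newcommand{\EV}{\mathscr E_V}
\newcommand{\Dom}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\Ch}{\mathsf{Chi}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\is}[2]{\langle#1,#2\rangle}

\begin{document}
\title[Graphs carrying non-hyponormal operators]
{The Graphs Which Carry Non-hyponormal Operators Generating
Stieltjes Moment Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jab{\l}o\'nski, Jung and Stochel found a non-hyponormal weighted shift
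which generates Stieltjes moment sequences, on a directed tree with a
vertex of infinite valency. We determine all countable directed trees,
and all connected graphs of self-maps of countable sets, which carry a
weighted shift or a composition operator of this kind. A leafless graph
does so exactly when some vertex has two children other than itself.
The operator can then be made $k$-hyponormal but not
$(k+1)$-hyponormal for any $k\geq0$. Its powers on basis vectors can be
dominated by any log-convex sequence violating Carleman's condition,
which is optimal. For leafless trees we also show that the Halmos--Bram
condition characterizes subnormality exactly when no branching vertex
has a grandparent, and that consistent systems of measures characterize
it exactly when no branching vertex has a parent.
\end{abstract}
\maketitle

\section{PRELIMINARIES}
\subsection{Introduction}
Let $S$ be a Hilbert space operator for which
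$\Dom^\infty(S)=\bigcap_n\Dom(S^n)$ is dense. One says that $S$
\emph{generates Stieltjes moment sequences} if, for each
$f\in\Dom^\infty(S)$, the numbers $\|S^nf\|^2$ are the moments of a
positive measure on $[0,\infty)$. By Lambert's theorem \cite{Lam}, this
is the same as subnormality when $S$ is bounded. Jab{\l}o\'nski, Jung
and Stochel \cite[Example 4.2.1 and Theorem 4.3.3]{JJS} showed that for
closed operators it does not even imply hyponormality. Their examples
are weighted shifts on the directed trees $\T_{\infty,\kappa}$. Here
$\T_{\eta,\kappa}$ consists of a trunk of length $\kappa\leq\infty$
which splits into $\eta$ infinite branches.

Together with Budzy\'nski, they went on to ask which other graphs carry
such examples. Let $\G_{\eta,\kappa}$ be a circuit of length $\kappa+1$
with $\eta$ infinite branches attached to one vertex. Composition
operators with the same properties were found over $\G_{\eta,0}$,
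$\eta\geq2$, in \cite{B17}. The recent preprint \cite{B26} adds the
graphs $\G_{1,\kappa}$, $\kappa\geq1$, and the graph $\G_{1,0}$ with one
leaf attached, and proves that there is no example over $\G_{1,0}$
itself. All these constructions rest on N-extremal measures and are
fitted to the graph at hand. To our knowledge, no example has been given
on a locally finite tree, not even on $\T_{2,\kappa}$.

Our main result, Theorem \ref{main}, settles the question for all
graphs. Call a vertex a \emph{fork} if it has at least two children
different from itself. A connected graph carries a non-hyponormal
operator generating Stieltjes moment sequences if and only if it has a
fork and an infinite path starts at every vertex which is not a leaf.
The theorem also finds the least possible growth of the examples. For a
log-convex sequence $\{M_n\}$, one can achieve $\|S^ne\|=O(M_n)$ for all
basis vectors $e$ if and only if $\sum M_n^{-1/n}<\infty$. So the
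quasi-analyticity hypothesis under which Lambert's theorem is known to
survive (see \cite{B12}) cannot be relaxed on any of these graphs.
Finally, if the graph is leafless, the example can be chosen
$k$-hyponormal but not $(k+1)$-hyponormal, for any $k\geq0$.

This leads to the remaining links in the chain
\begin{equation}\label{chain}
\begin{gathered}
\text{consistent system of measures}\implies\text{subnormal}\\
\implies k\text{-hyponormal for all }k
\implies\text{generates Stieltjes moment sequences}.
\end{gathered}
\end{equation}
The first implication is the subnormality criterion of \cite{B12,B15}.
The second is reversible for bounded operators \cite{Bram}, but not for
abstract unbounded ones \cite{Sch}. Theorem \ref{trees} describes the
leafless trees on which each of these two implications can be reversed.
Both converses fail for composition operators over $\T_{2,\infty}$. We
know of no earlier counterexample to either converse among weighted
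shifts on trees or composition operators.

Section \ref{sweep} supplies the tool which replaces N-extremal
measures. It exchanges a finitely supported signed measure whose first
few moments vanish for a small one with the same moments.
Sections \ref{oper} and \ref{rays} translate properties of operators
into properties of functions on the graph. Section \ref{near} proves the
positive results on trees. The main theorem is in Section \ref{smain},
and the chain \eqref{chain} is treated in Sections
\ref{snocc}--\ref{scomp}.

\subsection{Notation and terminology}
We write $\Z_+=\{0,1,\dots\}$ and $\R_+=[0,\infty)$. A \emph{measure} is
a real, possibly signed, Borel measure $\sigma$ on $\R$ whose variation
$|\sigma|$ has finite moments of all orders. The measure with density
$f$ with respect to $\sigma$ is denoted by $f\sigma$. We write
$\sigma\sim\tau$ if $\sigma$ and $\tau$ have the same moments, and
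$\sigma\sim_d\tau$ if their moments of orders $0,\dots,d$ agree.

By the Stieltjes theorem, a real sequence $\{L(t^n)\}_{n=0}^\infty$,
where $L$ is a linear functional on polynomials, is a Stieltjes moment
sequence if and only if $L(q^2)\geq0$ and $L(tq^2)\geq0$ for all real
polynomials $q$. By Carleman's theorem, its positive representing
measure on $\R_+$ is unique if $\sum L(t^n)^{-1/(2n)}=\infty$
(see \cite{SchB} for both).

A \emph{growth sequence} is a sequence $M=\{M_n\}_{n=0}^\infty$ of
positive numbers with $M_0=1$ and $M_n^2\leq M_{n-1}M_{n+1}$. The series
$\sum M_n^{-1/n}$ and $\sum M_{n-1}/M_n$ converge or diverge together
\cite[Theorem 19.11]{Rud}. If they diverge, $M$ is called
\emph{quasi-analytic}.

A densely defined operator $S$ is \emph{subnormal} if it has a normal
extension in a possibly larger Hilbert space. It is \emph{hyponormal} if
$\Dom(S)\subseteq\Dom(S^*)$ and $\|S^*f\|\leq\|Sf\|$ on $\Dom(S)$, and
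\emph{paranormal} if $\|Sf\|^2\leq\|f\|\|S^2f\|$ on $\Dom(S^2)$. Let
$\Dom^\infty(S)$ be dense and $k\in\Z_+$. As in the bounded case
(see \cite{Cur}), $S$ is \emph{$k$-hyponormal} if
\begin{equation}\label{HB}
\sum_{i,j=0}^k\is{S^if_j}{S^jf_i}\geq0,
\qquad f_0,\dots,f_k\in\Dom(S^k).
\end{equation}
For $k=0$ this is no restriction. For $k=1$ it says that
$|\is{Sf_0}{f_1}|\leq\|f_0\|\|Sf_1\|$, which is hyponormality. If
\eqref{HB} holds for all $k$, then $S$ satisfies the \emph{Halmos--Bram
condition}. This is so if $S$ has a normal extension $N$, since the sum
then equals $\|\sum_jN^{*j}f_j\|^2$.

\section{MOMENTS OF SIGNED MEASURES}
\subsection{A kernel with slowly growing moments}
Throughout Section 2, $M$ is a growth sequence which is not
quasi-analytic. Let $\MM$ be the vector space of measures $\sigma$ such
that
\[
\sup_{n\in\Z_+}\frac{A^n}{M_n^2}\int(1+|t|)^{n+r}\dd|\sigma|(t)<\infty,
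\qquad A\geq1,\ r\in\Z_+.
\]
We identify a function $g$ with the measure $g(t)\dd t$. Since
$M_n/M_{n-1}\to\infty$, all compactly supported measures are in $\MM$.
The space $\MM$ is stable under passing to the variation, affine changes
of variable, multiplication by Borel functions of polynomial growth, and
convolution with compactly supported measures.

Signed measures and smooth functions with prescribed moments go back to
\cite{Boas,Dur}; see \cite{CCK} for Gelfand--Shilov classes. We need
only the moments of $\delta_0$, but in an arbitrary class $\MM$. The
infinite product below is the classical one from the proof of the
Denjoy--Carleman theorem.

\begin{lem}\label{kernel}
There is a real function $g\in C^\infty(\R)$ which vanishes on
$(-\infty,1]$, belongs to $\MM$ together with all its derivatives, and
satisfies $g\sim\delta_0$.
\end{lem}
\begin{proof}
Put $a_n=M_{n-1}/M_n$. Choose $b_n>0$ with $b_n/a_n\to\infty$ and
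$\beta:=4\sum b_n<\infty$, and set
\[
\Psi(s)=\prod_{n=1}^\infty\Big(\frac{\sin b_ns}{b_ns}\Big)^4,
\qquad s\in\R.
\]
For all $n,r\in\Z_+$ and each fixed $A\geq1$ we have
\begin{equation}\label{decay}
s^{2n+2r}\Psi(s)\leq(b_1\cdots b_n)^{-2}(b_1\cdots b_r)^{-2},
\qquad A^n(b_1\cdots b_n)^{-2}=O(M_n^2).
\end{equation}
The function $\Psi$ is the Fourier transform of an infinite convolution
of uniform distributions, which is carried by $[-\beta,\beta]$. By
Fourier inversion, $\int\cos(ys)\Psi(s)\dd s=0$ for $y>\beta$. Fix such
a $y$, and let $\tau$ be the image of $\cos(ys)\Psi(s)\dd s$ under
$s\mapsto s^2$. Differentiating $2n$ times in $y$ shows that
$\tau\sim0$. Moreover $\tau\neq0$, and $\tau\in\MM$ by \eqref{decay}.

Convolve $\tau$ with a smooth real function supported in $[1,2]$, chosen
so that the result $h$ is not zero. Then $h\sim0$, $h$ vanishes on
$(-\infty,1]$, and $h$ and its derivatives are in $\MM$. There is
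$a\geq0$ with $c:=\int h(t)(t+a)^{-1}\dd t\neq0$. Otherwise
differentiation in $a$ would give $\int h(t)t^{-n}\dd t=0$ for all
$n\geq1$, and the Weierstrass theorem in the variable $1/t$ would give
$h=0$. The function $g(t)=h(t-a)/(ct)$ has the required properties.
\end{proof}

\subsection{Sweeping a measure to infinity}\label{sweep}
For $R>0$ put $g_R(t)=R^{-1}g(t/R)$. Then $g_R\sim\delta_0$, and $g_R$
is carried by $[R,\infty)$.

\begin{lem}\label{sw}
Let $d\in\Z_+$ and let $\rho$ be a finitely supported measure with
$\rho\sim_d0$. For every $\delta>0$ there is an absolutely continuous
$\sigma\in\MM$, carried by $[2,\infty)$, such that $\sigma\sim\rho$ and
$\int t^d\dd|\sigma|<\delta$.
\end{lem}
\begin{proof}
Suppose $\rho$ is carried by $[-K,K]$. For $R\geq K+2$ set
$\sigma=\rho*g_R$. Only the last property needs proof. The measure
$\rho$ annihilates the Taylor polynomial of degree $d$ of
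$s\mapsto g(x-s/R)$. Using the integral form of the remainder, we get
\begin{align*}
\int t^d\dd|\sigma|
&=R^d\int|x|^d\,\Big|\int g(x-s/R)\dd\rho(s)\Big|\dd x\\
&\leq R^d\Big(\frac KR\Big)^{d+1}|\rho|(\R)
\int(1+|x|)^d|g^{(d+1)}(x)|\dd x.
\end{align*}
This tends to $0$ as $R\to\infty$.
\end{proof}

\section{MOMENTS ON DIRECTED GRAPHS}
\subsection{Operators and masses}\label{oper}
A \emph{graph} $\G=(V,\phi)$ consists of a nonempty, at most countable
set $V$ and a map $\phi\colon V^\circ\to V$, where $V^\circ\subseteq V$.
Its edges are the pairs $(\phi(y),y)$, and we always assume that it is
connected. The vertex $\phi(y)$ is the \emph{parent} of $y$. Put
$\Ch^n(x)=\{y\colon\phi^n(y)=x\}$. The members of $\Ch(x)=\Ch^1(x)$ are
the \emph{children} of $x$. A vertex with no children is a \emph{leaf},
and one with no parent is a \emph{root}.

If $\phi$ has no periodic point, then $\G$ is a directed tree; it has at
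most one root, and its forks are its branching vertices. Otherwise
$V^\circ=V$, and $\phi$ has exactly one periodic orbit, the
\emph{circuit}, which every forward orbit reaches.

For a function $f$ on $V$, let $Cf$ equal $f\circ\phi$ on $V^\circ$ and
$0$ at the root. Given $m\colon V\to(0,\infty)$, let $C_m$ be the
operator $f\mapsto Cf$ in $\ell^2(V,m)$ with its maximal domain. It is
closed, and it is injective exactly when $\G$ is leafless. If
$V^\circ=V$, the operators $C_m$ are the \emph{composition operators
over} $\G$. If $\G$ is a tree, then $f\mapsto\sqrt m\,f$ turns $C_m$
into the weighted shift with weights $\sqrt{m(v)/m(\phi(v))}$. Up to
unitary equivalence, every weighted shift on $\G$ with nonzero weights
arises in this way (see \cite[Theorem 3.2.1]{Mem} and the proof of
\cite[Lemma 4.3.1]{JJS}). We write $\chi_x$ for the indicator function
of $\{x\}$, and $\EV$ for the space of finitely supported functions.

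It is useful to let $m$ vary in a vector space. A \emph{mass} is a
function $m\colon V\to\R$ for which all the series
\[
\gamma_n(x)=\sum_{y\in\Ch^n(x)}m(y),\qquad x\in V,\ n\in\Z_+,
\]
converge absolutely. Define linear functionals $L_x=L_x^m$ on
polynomials by $L_x(t^n)=\gamma_n(x)$. They satisfy
\begin{equation}\label{rec}
L_x(tq)=\sum_{y\in\Ch(x)}L_y(q).
\end{equation}
For $f_0,\dots,f_k\in\EV$ put
\[
Q_k^m(f_0,\dots,f_k)=\sum_{i,j=0}^k\sum_{y\in V}
(C^if_j)(y)\overline{(C^jf_i)(y)}\,m(y).
\]
Both $L^m_x$ and $Q^m_k$ depend linearly on $m$. We call a mass
\emph{positive} if $m(x)>0$ for all $x$, \emph{Stieltjes} if every
$\{\gamma_n(x)\}_{n=0}^\infty$ is a Stieltjes moment sequence, and
\emph{of class $M$} if $\gamma_n(x)=O(M_n^2)$ for each $x$. For a
positive mass, the last condition says that $\|C_m^n\chi_x\|=O(M_n)$.

The next proposition is essentially contained in
\cite[Sections 3.2 and 4.1]{JJS}.

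\begin{pro}\label{basic}
Let $m\colon V\to(0,\infty)$. Then $\Dom^\infty(C_m)$ is dense if and
only if $m$ is a mass. In that case
\begin{enumerate}
\item[(i)] $\EV\subseteq\Dom^\infty(C_m)$, and $\EV$ is a core of every
power of $C_m$,
\item[(ii)] $C_m$ is $k$-hyponormal if and only if $Q_k^m\geq0$,
\item[(iii)] $C_m$ generates Stieltjes moment sequences if and only if
$m$ is Stieltjes, and then $C_m$ is paranormal.
\end{enumerate}
\end{pro}
\begin{proof}
For every function $f$,
\begin{equation}\label{norm}
\sum_y|(C^nf)(y)|^2m(y)=\sum_x|f(x)|^2\gamma_n(x).
\end{equation}
If $\gamma_n(x)=\infty$, all members of $\Dom(C_m^n)$ vanish at $x$. If
$m$ is a mass, \eqref{norm} shows that $\EV$ is dense in $\Dom(C_m^k)$
for the norm $(\sum_{j\leq k}\|C_m^jf\|^2)^{1/2}$. This gives the first
assertion, (i) and (ii). Assertion (iii) follows from \eqref{norm} by
adding representing measures, and by the Cauchy--Schwarz inequality
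combined with $\gamma_1(x)^2\leq\gamma_0(x)\gamma_2(x)$.
\end{proof}

\begin{lem}\label{test}
Let $m$ be a positive mass such that $C_m$ is $k$-hyponormal, $k\geq1$.
Let $u\in V$ and let $F\subseteq\Ch(u)$ be finite. For real polynomials
$p$, $q_v$ with $\deg p\leq k$ and $\deg q_v\leq k-1$,
\begin{equation}\label{t1}
L_u(p^2)+\sum_{v\in F}\big(2L_v(pq_v)+L_v(tq_v^2)\big)\geq0.
\end{equation}
In particular,
\begin{equation}\label{t2}
L_v(p)^2\leq L_u(p^2)\,L_v(t),\qquad v\in\Ch(u).
\end{equation}
If $C_m$ satisfies the Halmos--Bram condition, then $m$ is Stieltjes.
\end{lem}
\begin{proof}
Write $p=\sum a_jt^j$ and $tq_v=\sum_{j\geq1}b_{v,j}t^j$. Apply
\eqref{HB} to $f_0=a_0\chi_u$ and
$f_j=a_jC^j\chi_u+\sum_{v\in F}b_{v,j}C^{j-1}\chi_v$, $j\geq1$. The
function $C^n\chi_x$ is the indicator of $\Ch^n(x)$, and the sets
$\Ch^{n-1}(v)$, $v\in F$, are disjoint subsets of $\Ch^n(u)$. So the sum
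in \eqref{HB} is the left side of \eqref{t1}. Taking $F=\{v\}$ and
constant $q_v$ gives \eqref{t2}. The last assertion follows from the
case $F=\varnothing$, \eqref{rec} and the Stieltjes theorem.
\end{proof}

A \emph{consistent system} for a positive mass $m$ is a family
$\{\nu_x\}_{x\in V}$ of positive measures on $\R_+$ such that
\[
\nu_x(\R_+)=m(x),\qquad t\nu_x=\sum_{y\in\Ch(x)}\nu_y,\qquad x\in V.
\]
On leafless graphs this is the consistency condition of
\cite{B12,B15,B17} for the probability measures $\nu_x/m(x)$. By
iteration, $t^n\nu_x=\sum_{y\in\Ch^n(x)}\nu_y$, so $\nu_x$ represents
$L_x$.

\begin{thm}[{\cite[Theorem 5.1.1]{B12}, \cite[Theorem 3.1.3]{B17}}]
\label{cc}
If a positive mass $m$ on a leafless graph has a consistent system, then
$C_m$ is subnormal.
\end{thm}

\subsection{Masses along rays}\label{rays}
A \emph{ray from} $x_0$ is a sequence $\xi=\{x_j\}_{j=0}^\infty$ of
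distinct vertices with $\phi(x_{j+1})=x_j$. We call $\G$
\emph{admissible} if there is a ray from every vertex which is not a
leaf.

\begin{lem}\label{adm}
Suppose $\G$ is not just a circuit. If $\G$ is leafless or carries a
positive Stieltjes mass, then it is admissible.
\end{lem}
\begin{proof}
In both cases every non-leaf has a child which is not a leaf; in the
second case this is because $\gamma_1(x)>0$ implies $\gamma_2(x)>0$.
Choosing such children repeatedly gives a ray from every non-periodic
non-leaf. This settles the case of trees.

Let $Z$ be the circuit. If some non-leaf $y$ lies outside $Z$, then the
shortest path from $x\in Z$ to $y$, followed by a ray from $y$, is a ray
from $x$. It remains to exclude the case in which $V\setminus Z$ is
nonempty and consists of leaves. There is then a positive Stieltjes mass
$m$, and $V=\bigcup_{x\in Z}\Ch(x)$. So $m$ is summable and the
sequences $\{\gamma_n(x)\}_n$ are bounded. A bounded Stieltjes moment
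sequence is represented on $[0,1]$, and so it is nonincreasing. Hence
$\sum_Vm=\sum_Z\gamma_1\leq\sum_Zm$, which contradicts $V\neq Z$.
\end{proof}

Extend a ray $\xi$ by putting $x_{-j}=\phi^j(x_0)$ whenever this is
defined. Vertices of the circuit occur repeatedly in the extended
sequence. We put $f(x_j)=0$ if $x_j$ is undefined. For a measure $\nu$
on $[2,\infty)$ set
\[
w^\xi_x(t)=\sum_{j\colon x_j=x}t^j,\qquad
m^{\xi,\nu}(x)=\int w^\xi_x\dd\nu,\qquad x\in V.
\]
If $r$ is the largest index with $x_r=x$, then
$t^r\leq w_x^\xi(t)\leq2t^r$ for $t\geq2$. On a tree each $w^\xi_x$ is
zero or a power of $t$, and there we also allow measures on
$[1,\infty)$.

\begin{lem}\label{ray}
The function $m=m^{\xi,\nu}$ is a mass,
$L_x^m(q)=\int q\,w_x^\xi\dd\nu$, and
\begin{equation}\label{Q}
Q_k^m(f_0,\dots,f_k)=\sum_{s\in\Z}\int t^s|p_s|^2\dd\nu,
\qquad p_s(t)=\sum_{j=0}^kf_j(x_{s+j})t^j.
\end{equation}
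If $\nu\geq0$, then $m$ is Stieltjes and $Q_k^m\geq0$ for all $k$. If
$\nu\in\MM$, then $m$ is of class~$M$.
\end{lem}
\begin{proof}
A vertex $x_j$ is a child of $x$ exactly when $x_{j-1}=x$. Hence
$\sum_{y\in\Ch(x)}w_y^\xi=tw_x^\xi$. Iterating and integrating against
$|\nu|$ and $\nu$ gives the first two assertions. Next,
\[
\sum_y(C^if_j)(y)\overline{(C^jf_i)(y)}m(y)
=\sum_{l\in\Z}f_j(x_{l-i})\overline{f_i(x_{l-j})}\int t^l\dd\nu,
\]
and the series converge absolutely. The substitution $l=s+i+j$ gives
\eqref{Q}. The remaining assertions follow.
\end{proof}

We record two more ways of producing masses. First, for any countable
family of functions $K_i\colon V\to\R_+$ there are $c_i>0$ such that
\begin{equation}\label{diag}
\sum_ic_iK_i(x)<\infty,\qquad x\in V.
\end{equation}
Indeed, enumerate $V$ and require $c_iK_i\leq2^{-i}$ at the first $i$
vertices. Apply this to the masses $m^{\xi_i,\delta_2}$, taking one ray
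$\xi_i$ from each vertex that has one. The sum
$m_*=\sum c_im^{\xi_i,\delta_2}$ is a nonnegative mass, strictly
positive at all these vertices, and
\begin{equation}\label{star}
L_x^{m_*}(q)=m_*(x)q(2),\qquad Q_k^{m_*}\geq0\quad(k\in\Z_+).
\end{equation}
It is of class $M$ whenever $M$ is not quasi-analytic.

Second, one can move mass between two children $v,v'$ of the same
vertex. For $n\geq1$, each set $\Ch^n(x)$ contains both of them or
neither. Therefore
\begin{equation}\label{move}
L_x^\Delta(q)=\Delta(x)q(0)\qquad\text{for }\Delta=\chi_{v'}-\chi_v.
\end{equation}

\subsection{Trees which branch only near the root}\label{near}
Let $\G$ be a directed tree. Fix $\ell\colon V\to\Z$ with
$\ell(y)=\ell(\phi(y))+1$ for $y\in V^\circ$, and with $\ell=0$ at the
root if there is one. A \emph{model} of a mass $m\geq0$ consists of a
selfadjoint operator $B$ in a Hilbert space and vectors
$h_x\in\Dom(B)$, $x\in V$, such that
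\begin{equation}\label{mod}
\|h_x\|^2=m(x),\qquad Bh_x=\sum_{y\in\Ch(x)}h_y,\qquad
h_x\perp h_y\ \text{ if }x\neq y,\ \ell(x)=\ell(y).
\end{equation}
If a mass is a finite or countable sum of masses with models, then the
orthogonal sum of these models is a model of it. In particular $m_*$ has
a model, since $B=\sqrt2$ and $h_{x_j}=\sqrt c\,2^{j/2}$, with $h_x=0$
at all other vertices, give a one-dimensional model of
$c\,m^{\xi,\delta_2}$.

\begin{lem}\label{model}
If a positive mass $m$ has a model, then $C_m$ is subnormal.
\end{lem}
\begin{proof}
Let $U$ be the bilateral shift $e_n\mapsto e_{n+1}$ in $\ell^2(\Z)$. The
operator $N=U\otimes B$ is normal. By \eqref{mod}, the formula
$W\chi_x=e_{\ell(x)}\otimes h_x$ defines an isometry with $WC_m=NW$ on
$\EV$. Since $\EV$ is a core of $C_m$ and $N$ is closed,
$WC_m\subseteq NW$.
\end{proof}

\begin{pro}\label{positive}
Let $m$ be a positive mass on a leafless directed tree, and suppose that
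$C_m$ satisfies the Halmos--Bram condition.
\begin{enumerate}
\item[(i)] If no branching vertex has a parent, then $m$ has a
consistent system.
\item[(ii)] If no branching vertex has a grandparent, then $C_m$ is
subnormal.
\end{enumerate}
\end{pro}
\begin{proof}
By Lemma \ref{test}, $m$ is Stieltjes. If the tree is rootless, then in
both cases it is $\Z$, and every tail of $\{m(n)\}_{n\in\Z}$ is a
Stieltjes moment sequence. Such a two-sided sequence has the form
$m(n)=\int t^n\dd\nu$ with $\nu\geq0$ on $(0,\infty)$ (see
\cite[(2.1)]{B13}). Thus $\{t^n\nu\}_{n\in\Z}$ is a consistent system,
and Theorem \ref{cc} applies. From now on the tree has a root $o$.

Fix $u\in V$. For $v\in\Ch(u)$ let $c_v\geq0$ be the supremum of
$-2L_v(q)-L_v(tq^2)$ over real polynomials $q$. By \eqref{t1} with
$p=1$, we have $\sum_vc_v\leq m(u)$. Increase one $c_v$ so that equality
holds. Then $a^2c_v+2aL_v(q)+L_v(tq^2)\geq0$ and $L_v(q^2)\geq0$ for all
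real $a$ and $q$. By the Stieltjes theorem applied to
$c_v,\gamma_0(v),\gamma_1(v),\dots$, there are positive measures
$\tau_v$ on $\R_+$ with
\begin{equation}\label{tau}
\int t^{n+1}\dd\tau_v=\gamma_n(v)\quad(n\in\Z_+),\qquad
\sum_{v\in\Ch(u)}\tau_v(\R_+)=m(u).
\end{equation}

(i) Use \eqref{tau} with $u=o$. Put $\nu_o=\sum_v\tau_v$, and
$\nu_x=t^{\ell(x)}\tau_v$ for $x$ on the unique ray from $v\in\Ch(o)$.
This is a consistent system.

(ii) Use \eqref{tau} for every $u$ with $\ell(u)=1$. For $\ell(v)=2$,
let $\tilde\tau_v$ be the symmetric measure on $\R$ whose image under
$s\mapsto s^2$ is $\tau_v$. Let $B$ be multiplication by $s$ in
$\K=\bigoplus_vL^2(\tilde\tau_v)$, and let $1_v$ be the constant
function $1$ in the $v$th summand. Put
\[
h_u=\sum_{v\in\Ch(u)}1_v\quad(\ell(u)=1),\qquad
h_x=s^{\ell(x)-1}1_v\quad(x\text{ on the unique ray from }v),
\]
and $h=\sum_{\ell(u)=1}h_u$. Then \eqref{mod} holds at all vertices
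other than $o$. It remains to supply $h_o$.

Let $\mathcal F$ be the linear span of $\{h_x\colon x\neq o\}$. It is
the sum of its subspaces of even and of odd functions, and the even
subspace $\mathcal F_0$ is spanned by the vectors $B^{\ell(x)-1}h_x$.
For $\ell(x)=j\geq1$ and $\ell(y)=i\geq1$,
\[
\is{C^i\chi_x}{C^j\chi_y}=\is{B^ih_x}{B^jh_y}=\is{B^jh_x}{B^ih_y},
\qquad
\is{\chi_x}{C^j\chi_o}=\is{B^{j-1}h_x}{h}.
\]
Given $F=\sum a_xB^{\ell(x)-1}h_x\in\mathcal F_0$, apply \eqref{HB} to
$f_0=a\chi_o$ and $f_j=\sum_{\ell(x)=j}a_x\chi_x$. This gives
\[
|a|^2m(o)+2\operatorname{Re}\big(\bar a\is Fh\big)+\|BF\|^2\geq0,
\qquad a\in\mathbb C,
\]
so $|\is Fh|^2\leq m(o)\|BF\|^2$. By the Riesz theorem there is $h'$ in
the closure of $B\mathcal F_0$ with $\|h'\|^2\leq m(o)$ and
$\is{BF}{h'}=\is Fh$ for $F\in\mathcal F_0$. Since $h'$ is odd and $h$
is even, this identity holds for all $F\in\mathcal F$, and
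$\is h{h'}=0$.

Set $h_o=h'\oplus(m(o)-\|h'\|^2)^{1/2}\in\K\oplus\mathbb C$, and
$Ah_x=\sum_{y\in\Ch(x)}h_y$ for all $x\in V$. We have shown that
$\is{Ah_x}{h_y}=\is{h_x}{Ah_y}$ for all $x,y\in V$. Each $Ah_x$ lies in
the closed span of the vectors $h_y$. Hence $A$ extends by linearity to
a well-defined symmetric operator in that space. By Naimark's theorem it
has a selfadjoint extension in a larger space. So $m$ has a model, and
Lemma \ref{model} applies.
\end{proof}

\section{THE COUNTEREXAMPLES}
\subsection{The main theorem}\label{smain}
Recall from Proposition \ref{basic} that the operators $C_m$ which
generate Stieltjes moment sequences are those given by positive
Stieltjes masses. Like the examples of \cite{JJS}, they are all closed
and paranormal, and their $C^\infty$-vectors form a core of every power.

\begin{thm}\label{main}
Let $\G$ be a graph and $M$ a growth sequence. The following conditions
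are equivalent:
\begin{enumerate}
\item[(i)] there is a positive Stieltjes mass $m$ of class $M$ such that
$C_m$ is not subnormal,
\item[(ii)] there is a positive Stieltjes mass $m$ of class $M$ such
that $C_m$ is not hyponormal,
\item[(iii)] $\G$ is admissible and has a fork, and
$\sum_{n\geq1}M_n^{-1/n}<\infty$.
\end{enumerate}
They remain equivalent if all references to $M$ are deleted.

If $\G$ is leafless and has a fork, and $\sum M_n^{-1/n}<\infty$, then
for every $k\in\Z_+$ there is a positive Stieltjes mass $m$ of class $M$
such that $C_m$ is $k$-hyponormal but not $(k+1)$-hyponormal.
\end{thm}
\begin{proof}
We begin with the last assertion. By Lemma \ref{adm}, there is a ray
from every vertex, so $m_*$ is positive. Let $u$ be a fork, and let
$v_1,v_2\neq u$ be two of its children. At most one of them is periodic,
and we may assume that $v_1$ is not. Choose rays $\xi_i$ from $v_i$,
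$i=1,2$. In the extension of $\xi_1$, the vertex $v_1$ occurs only with
index $0$, while $u$ and $v_2$ can occur only with negative indices.
Thus
\begin{equation}\label{w}
w^{\xi_1}_{v_1}=1,\qquad
0\leq w^{\xi_1}_u(t),\,w^{\xi_1}_{v_2}(t)\leq2/t\quad(t\geq2).
\end{equation}
Put
\[
\pi=\sum_{i=2}^{k+2}\delta_i,\quad
P(t)=\prod_{i=2}^{k+2}\Big(1-\frac ti\Big),\quad
m_0=m^{\xi_1,\pi}+m^{\xi_2,\pi},\quad\Delta=\chi_{v_2}-\chi_{v_1}.
\]

{\sc Step 1.} \emph{For small $\varepsilon>0$ we have
$Q_k^{m_0+\varepsilon\Delta}\geq0$.}
The form $Q_k^\Delta$ is a Hermitian form in the finitely many numbers
$f_j(\phi^i(v_l))$, where $0\leq i,j\leq k$ and $l=1,2$. Each of them is
a coefficient of the polynomial $p_{-i-j}$ attached to $\xi_l$ in
\eqref{Q}. Since $\pi$ has $k+1$ atoms, $(\int t^s|p|^2\dd\pi)^{1/2}$ is
a norm on the polynomials of degree at most $k$. Hence
$|Q_k^\Delta|\leq cQ_k^{m_0}$ for some constant $c$, which proves the
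claim.

{\sc Step 2.} \emph{Construction of $m$.}
Consider the map which sends the $k+1$ atoms of a measure and their
$k+1$ weights to its moments of orders $0,\dots,2k+1$. Its Jacobian
matrix at $\pi$ is nonsingular, because a polynomial of degree at most
$2k+1$ with $k+1$ double zeros vanishes. By the inverse function
theorem, for small $\varepsilon>0$ there is a finitely supported
positive measure $\pi'$ on $(0,\infty)$ with
$\pi'\sim_{2k+1}\pi-\varepsilon\delta_0$. Fix $\varepsilon>0$ for which
this and Step 1 hold.

Let $0<\delta<1$. Lemma \ref{sw} gives $\sigma\in\MM$ on $[2,\infty)$
such that
\[
\sigma\sim\pi-\varepsilon\delta_0-\pi',\qquad
\int t^{2k+1}\dd|\sigma|<\delta.
\]
Define
\[
m=m_0+\varepsilon\Delta+m^{\xi_1,|\sigma|}+m_*.
\]
This mass is of class $M$, and $Q_k^m\geq0$ by Step 1, Lemma \ref{ray}
and \eqref{star}. We claim that $m-m_*$ is Stieltjes. By Lemma \ref{ray}
and \eqref{move}, only the vertex $v_1$ needs checking. There the
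functional is represented by
\[
w_{v_1}^{\xi_2}\pi+\pi-\varepsilon\delta_0+|\sigma|
\ \sim\ w_{v_1}^{\xi_2}\pi+\pi'+\sigma+|\sigma|,
\]
and the measure on the right is positive and carried by $\R_+$. Hence
$m$ is Stieltjes and $m\geq m_*>0$.

{\sc Step 3.} \emph{For small $\delta$, $C_m$ is not
$(k+1)$-hyponormal.}
The polynomial $P$ has degree $k+1$, satisfies $P(0)=1$, and vanishes at
the atoms of $\pi$, one of which is $2$. Also $\Delta(u)=0$. Therefore,
by \eqref{w}, as $\delta\to0$,
\begin{gather*}
L_u^m(P^2)=\int P^2w_u^{\xi_1}\dd|\sigma|=O(\delta),\qquad
L^m_{v_2}(t)=O(1),\\
L^m_{v_2}(P)=\varepsilon+\int Pw^{\xi_1}_{v_2}\dd|\sigma|
=\varepsilon+O(\delta).
\end{gather*}
So \eqref{t2} fails for $p=P$ and $v=v_2$ when $\delta$ is small. This
proves the last assertion of the theorem.

(iii)$\Rightarrow$(ii) If $\G$ is leafless, take $k=0$ above. Otherwise
we supply each leaf from an atom at $0$, an idea used for a single leaf
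in \cite[Theorem 1.3]{B26}. Let $z$ be a leaf. Its parent is not a leaf,
so by admissibility it has a child $v\neq z$ from which there is a ray
$\xi$. With $g_2$ as in Section \ref{sweep}, put
\[
m_z=m^{\xi,|g_2|}+\chi_z-\chi_v.
\]
At $v$ the functional of $m_z$ is represented by
$w_v^\xi|g_2|-\delta_0\sim w^\xi_v|g_2|-g_2$, and the latter is
nonnegative since $w_v^\xi\geq1$. Thus $m_z$ is a Stieltjes mass of
class $M$ with $m_z(z)=1$. Apply \eqref{diag} to the functions
$K_z(x)=\sup_nL_x^{m_z}(t^n)/M_n^2$. Then $m=m_*+\sum_zc_zm_z$ is a
positive Stieltjes mass of class $M$. At a leaf $z$ we have $L_z(1)>0$
and $L_z(t)=0$. So \eqref{t2} fails for $p=1$, and $C_m$ is not
hyponormal.

(ii)$\Rightarrow$(i) Subnormal operators are hyponormal.

(i)$\Rightarrow$(iii) By Lambert's theorem $V$ is infinite, so $\G$ is
admissible by Lemma \ref{adm}. Suppose it has no fork. Then it is
leafless, because in an admissible graph the parent of a leaf is a fork.
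An infinite leafless graph without forks is $\Z_+$, $\Z$ or $\G_{1,0}$.
Over these three graphs, every $C_m$ which generates Stieltjes moment
sequences is subnormal; see \cite[Theorems 4 and 5]{SS} for the first
two and \cite[Theorem 1.2]{B26} for the third. This contradicts (i).

Suppose next that $M$ is quasi-analytic. We use the determinacy argument
of \cite{B12,B15}. For each $x$ choose a positive measure $\nu_x$ on
$\R_+$ representing $L_x$. By \eqref{rec}, both $t\nu_x$ and
$\sum_{y\in\Ch(x)}\nu_y$ have the moments
$\gamma_{n+1}(x)=O(M_{n+1}^2)$. The growth sequence $\{M_{n+1}/M_1\}$ is
quasi-analytic, so the two measures coincide by Carleman's theorem. Thus
$\{\nu_x\}$ is a consistent system. In particular $\nu_y(\{0\})=0$ for
$y\in V^\circ$, so $\G$ has no leaves. Now Theorem \ref{cc}
contradicts~(i).

The conditions on $\G$ in (iii) were derived without using $M$. Since
there are growth sequences which are not quasi-analytic, the version
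without $M$ follows.
\end{proof}

\begin{rem}
Take $M_n=\prod_{j=1}^nj\log^a(j+1)$ with $a\geq0$. On $\T_{2,\kappa}$,
as on every other admissible graph with a fork, there is a
non-hyponormal example of class $M$ for each $a>1$. For $a\leq1$, every
positive Stieltjes mass of class $M$ gives a subnormal operator.
\end{rem}

\subsection{A subnormal shift with no consistent system}\label{snocc}
In this section and the next, $\G$ is a leafless directed tree, $u$ is a
vertex with distinct children $v_1,v_2$, and $\xi_i$ is a ray from
$v_i$. The extended rays agree at negative indices and are disjoint
otherwise. We fix a growth sequence $M$ which is not quasi-analytic.

\begin{pro}\label{nocc}
If $u$ has a parent, then there is a positive mass $m$ of class $M$
which has no consistent system and for which $C_m$ is subnormal.
\end{pro}
\begin{proof}
Let $x=\phi(u)$, $P_1=(1-t)^2(1+t)$ and $P_2=(1-t/2)^2$. Then
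$P_1-P_2=t^2(t-\frac54)$. Put
\[
\Lambda(m)=L_x^m(P_2)+L^m_{v_1}\big(t-\tfrac54\big).
\]
If $m$ has a consistent system, then $\nu_{v_1}=\theta t^2\nu_x$ for a
Borel function $0\leq\theta\leq1$, and so
\[
\Lambda(m)=\int\big(\theta P_1+(1-\theta)P_2\big)\dd\nu_x\geq0.
\]
It therefore suffices to find a mass $m'\geq0$ of class $M$ which has a
model and satisfies $\Lambda(m')<0$. Indeed, by Lemma \ref{model},
$m=m'+\eta m_*$ is then as required for small $\eta>0$.

For $T>2$, the measure
\[
\rho=\delta_2-\frac{T-2}{T-1}\,\delta_1-\frac1{T-1}\,\delta_T
\]
satisfies $\rho\sim_10$. Take $\sigma\sim-\rho$ from Lemma \ref{sw},
with $\int t\dd|\sigma|<1/T$. Put $\mu=|\rho|+|\sigma|$. Since $\rho$
and $\sigma$ are mutually singular, $\rho+\sigma=\zeta\mu$ for a
function $\zeta$ with values $\pm1$. Let $\psi_1$ equal $T^{-1/4}$ at
the points $2$ and $T$, and $1$ elsewhere. Let $\psi_2=\zeta/\psi_1$.
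Then
\begin{equation}\label{orth}
\psi_1\psi_2\mu=\rho+\sigma\sim0.
\end{equation}

Let $B$ be multiplication by $\sqrt t$ in $L^2(\mu)$. To the vertex of
$\xi_i$ with index $j\geq0$ assign the vector $t^{j/2}\psi_i$. To the
common vertex with index $j<0$ assign $t^{j/2}(\psi_1+\psi_2)$, and to
all other vertices assign $0$. By \eqref{orth}, these vectors $h_y$ form
a model of $m'(y):=\|h_y\|^2$. We have $\gamma_n(y)=\|B^nh_y\|^2$. Since
$\mu\in\MM$ and the $\psi_i$ are bounded, $m'$ is of class $M$. Moreover
\[
\Lambda(m')=\int t^{-2}
\big(P_1\psi_1^2+2P_2\zeta+P_2\psi_2^2\big)\dd\mu.
\]
On $[1,\infty)$ we have $t^{-2}P_1\leq t$ and $t^{-2}P_2\leq\frac14$.
Estimating in turn the contributions of the points $1$, $2$, $T$ and of
$|\sigma|$, we obtain
\[
\Lambda(m')\leq-\frac{T-2}{4(T-1)}+\frac3{4\sqrt T}
+\frac{5\sqrt T}{4(T-1)}+\frac2T.
\]
This is negative for large $T$.
\end{proof}

\subsection{Failure of the Halmos--Bram criterion}
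We now rule out subnormality by testing against a positive matrix
polynomial, as in the easy half of \cite[Theorem 21]{CSS}.

\begin{pro}\label{nohb}
If $u$ has a grandparent, then there is a positive mass $m$ of class $M$
such that $C_m$ satisfies the Halmos--Bram condition but is not
subnormal.
\end{pro}
\begin{proof}
{\sc Step 1.} \emph{A necessary condition for subnormality.}
Let $x=\phi^2(u)$ and $v=v_2$, so that $v\in\Ch^3(x)$. Put
\[
p=\tfrac12(-6+15t-7t^2),\quad q=2t-3,\quad
b=\frac{p-q}t=\tfrac12(11-7t),\quad P=p^2+tq^2.
\]
Then $(1+t)P=t^3b^2+(p+tq)^2$ and $2b+1+t=12-6t$. Define
\[
\Lambda(m)=L^m_x(P)+L^m_v(12-6t).
\]
Suppose that $m$ is a positive mass and $N$ is a normal extension of
$C_m$. Let $H=N^*N$ and $R=(I+H)^{-1/2}$. We have
$\is{H^n\chi_y}{\chi_y}=\gamma_n(y)$ for all $y$, and
$\is{H^nN^3\chi_x}{\chi_v}=\is{C^{n+3}\chi_x}{C^n\chi_v}=\gamma_n(v)$.
The two polynomial identities now give
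\[
\Lambda(m)=\big\|R\big(b(H)N^3\chi_x+(I+H)\chi_v\big)\big\|^2
+\big\|R\big(p(H)+Hq(H)\big)\chi_x\big\|^2\geq0.
\]

We shall find measures $\mu\geq0$ and $\nu$ in $\MM$, carried by
$[1,\infty)$, such that the mass $m'=m^{\xi_1,\mu-\nu}+m^{\xi_2,\nu}$
satisfies $Q_k^{m'}\geq0$ for all $k$ and
\begin{equation}\label{neg}
\Lambda(m')=\int t^{-3}P\dd\mu+\int(12-6t)\dd\nu<0.
\end{equation}
This suffices: $Q_0^{m'}\geq0$ means that $m'\geq0$, and so
$m=m'+\eta m_*$ is as required for small $\eta>0$.

{\sc Step 2.} \emph{Suppose that for $e=0,1$ there are a bounded real
Borel function $\theta_e$ and a measure $\lambda_e$ on $\R$ with}
\begin{equation}\label{par}
\nu\sim\theta_e\mu\sim\theta_e^2\mu+\lambda_e,\qquad t^e\lambda_e\geq0.
\end{equation}
\emph{Then $Q_k^{m'}\geq0$ for all $k$.}
Let $p_s$ and $p_s+r_s$ be the polynomials attached in \eqref{Q} to
$\xi_1$ and $\xi_2$, respectively. Then $Q_k^{m'}$ is the sum over
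$s\in\Z$ of
\[
\int t^s|p_s|^2\dd\mu+2\operatorname{Re}\int t^sr_s\bar p_s\dd\nu
+\int t^s|r_s|^2\dd\nu.
\]
The rays agree at negative indices, so $r_s$ is divisible by $t^{-s}$
when $s<0$. Choose $e\equiv s\pmod2$. Then $t^sr_s\bar p_s$ and
$t^{s-e}|r_s|^2$ are polynomials, and the latter is nonnegative on $\R$.
By \eqref{par}, the displayed expression equals
\[
\int t^s|p_s+\theta_er_s|^2\dd\mu
+\int t^{s-e}|r_s|^2\,t^e\dd\lambda_e\geq0.
\]

{\sc Step 3.} \emph{Solving \eqref{par} up to order one.}
Let $T>2$ and $c=\frac5{4(T-1)}$. Put
\[
\mu'=\delta_1+5\delta_2+T^{-3/2}\delta_T,\qquad
\nu'=-\delta_1+\tfrac52\delta_2.
\]
Prescribe the values of $\theta_e$ at the points $1,2,T$ by
\[
\theta_0=\big(\tfrac14-c,\ \tfrac14,\ cT^{3/2}\big),\qquad
\theta_1=\big(-1,\ \tfrac12,\ 0\big).
\]
The measures $\nu'$, $\theta_0\mu'$ and $\theta_1\mu'$ all have total
mass $\frac32$ and first moment $4$. Further,
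\[
\nu'-\theta_1^2\mu'=-2\delta_1+\tfrac54\delta_2
\ \sim_1\ \lambda_1':=\tfrac12\delta_1-\tfrac54\delta_0,
\]
and $t\lambda_1'\geq0$. As $T\to\infty$, the total mass of
$\nu'-\theta_0^2\mu'$ tends to $\frac32-\frac38$. So for large $T$ there
is a positive one-point measure $\lambda_0'$ on $\R$ with
$\nu'-\theta_0^2\mu'\sim_1\lambda_0'$. Finally $P(1)=2$, $P(2)=6$ and
$\deg P=4$, whence
\begin{equation}\label{quarter}
\int t^{-3}P\dd\mu'+\int(12-6t)\dd\nu'
=2+\tfrac{15}4-6+O(T^{-1/2}).
\end{equation}
Fix $T$ so large that $\lambda_0'$ exists and \eqref{quarter} is
negative.

{\sc Step 4.} \emph{Correcting the higher moments.}
Lemma \ref{sw} with $d=1$ gives absolutely continuous measures
$\sigma_e,\sigma_e'\in\MM$ on $[2,\infty)$ with
\[
\sigma_e\sim\nu'-\theta_e\mu',\qquad
\sigma_e'\sim\nu'-\theta_e^2\mu'-\lambda_e',\qquad e=0,1,
\]
such that $\omega=\sum_e(|\sigma_e|+|\sigma_e'|)$ has arbitrarily small
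first moment. Put
\[
\mu=\mu'+9\omega,\qquad\nu=\nu'+2\omega.
\]
Both integrands in \eqref{neg} are $O(t)$ on $[1,\infty)$, so
\eqref{neg} holds if this moment is small enough. Define $\theta_e$ off
$\{1,2,T\}$ so that $9\theta_e\omega=2\omega+\sigma_e$ and
$\frac19\leq\theta_e\leq\frac13$ there. Then
$\theta_e\mu=\theta_e\mu'+\sigma_e+2\omega\sim\nu$. Set
\[
\lambda_e=\lambda_e'+(\sigma_e'+2\omega-9\theta_e^2\omega).
\]
The measure in parentheses is carried by $[2,\infty)$, and it is
positive because $9\theta_e^2\omega\leq\omega$ and
$|\sigma_e'|\leq\omega$. Hence $t^e\lambda_e\geq0$. Also
$\theta_e^2\mu+\lambda_e
=\theta_e^2\mu'+\lambda_e'+\sigma_e'+2\omega\sim\nu$.
Thus \eqref{par} holds, and the proof is complete.
\end{proof}

\subsection{Trees and composition operators}\label{scomp}
Combining Theorem \ref{main} with Propositions \ref{positive},
\ref{nocc} and \ref{nohb}, we see that each implication in \eqref{chain}
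ceases to be reversible at a different distance from the root.

\begin{thm}\label{trees}
Let $\T$ be a countable leafless directed tree. Let $\mathcal W$ be the
class of weighted shifts on $\T$ with nonzero weights and a dense set of
$C^\infty$-vectors.
\begin{enumerate}
\item[(i)] Every member of $\mathcal W$ which generates Stieltjes moment
sequences is hyponormal if and only if $\T$ has no branching vertex. The
same holds with ``subnormal'' in place of ``hyponormal''.
\item[(ii)] Every subnormal member of $\mathcal W$ has a consistent
system if and only if no branching vertex of $\T$ has a parent.
\item[(iii)] Every member of $\mathcal W$ which satisfies the
Halmos--Bram condition is subnormal if and only if no branching vertex
of $\T$ has a grandparent.
\end{enumerate}
Whenever one of these conditions on $\T$ fails, there is a
counterexample of class $M$ for every growth sequence $M$ which is not
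quasi-analytic, and for no other.
\end{thm}

On a rootless tree every vertex has a grandparent, and every $C_m$ is a
composition operator. This gives the following strengthening of
\cite[Theorem 4.3.3]{JJS}.

\begin{cor}
Let $\T$ be a countable rootless leafless directed tree with a branching
vertex, for instance $\T_{2,\infty}$. Let $M$ be a growth sequence with
$\sum M_n^{-1/n}<\infty$. Among the injective composition operators
$C_m$ over $\T$ which generate Stieltjes moment sequences and satisfy
$\|C_m^n\chi_x\|=O(M_n)$ for each $x$, there are
\begin{enumerate}
\item[(i)] for each $k\in\Z_+$, one which is $k$-hyponormal but not
$(k+1)$-hyponormal,
\item[(ii)] one which is $k$-hyponormal for all $k$ but not subnormal,
\item[(iii)] one which is subnormal but has no consistent system.
\end{enumerate}
\end{cor}

\begin{rem}
Theorem \ref{main} covers all graphs, whereas parts (ii) and (iii) of
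Theorem \ref{trees} concern trees only. We have not determined the
graphs with a circuit over which the first two implications in
\eqref{chain} can be reversed.
\end{rem}

\end{document}
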